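\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\um}{\underline{m}}
\newcommand{\Cp}{\mathbb{C}^+}
\DeclareMathOperator{\tr}{tr}

\title{Kernel estimation of spectral densities of sample covariance matrices: A short proof of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Pan, Shao and Zhou proved that a kernel estimator built from the eigenvalues of a general sample covariance matrix is uniformly consistent for the limiting spectral density. We give a short proof, in which the intermediate value theorem takes the place of a convergence rate for the spectral distribution. The proof needs four moments instead of sixteen, allows smaller bandwidths and gives almost sure convergence.
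\end{abstract}

\section{Introduction}

Let $X_{ij}$, $i,j\geq1$, be i.i.d.\ real random variables with mean zero and variance one, and write $\bX_n=(X_{ij})_{p\times n}$. Given a nonrandom real symmetric nonnegative definite matrix $\bT_n$ of order $p$, form the sample covariance matrix and its companion,
\[
\bA_n=\frac1n\bT_n^{1/2}\bX_n\bX_n^T\bT_n^{1/2},\qquad
\bB_n=\frac1n\bX_n^T\bT_n\bX_n.
\]
We write $F^{\bA}$ for the empirical distribution of the eigenvalues of a symmetric matrix $\bA$. The Stieltjes transforms of $F^{\bA_n}$ and $F^{\bB_n}$ are $m_n(z)=p^{-1}\tr(\bA_n-z\bI)^{-1}$ and $\um_n(z)=n^{-1}\tr(\bB_n-z\bI)^{-1}$, where $z\in\Cp=\{z:\Im z>0\}$. The two matrices have the same nonzero eigenvalues, so
\begin{equation}\label{rel}
\um_n(z)=-\frac{1-c_n}{z}+c_nm_n(z),\qquad c_n=p/n.
\end{equation}

Assume that $c_n\to c\in(0,\infty)$ and that $H_n=F^{\bT_n}$ tends weakly to a probability distribution $H$. Two classical results then define the density to be estimated. The first is the theorem of Mar\v{c}enko and Pastur~\cite{MP}, in the form proved by Silverstein~\cite{S}. With probability one, $F^{\bA_n}$ tends weakly to a nonrandom distribution $F_{c,H}$, and $\um_n(z)$ tends, for each $z\in\Cp$, to a nonrandom limit $\um(z)\in\Cp$ satisfying
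\begin{equation}\label{MPeq}
\Psi(\um(z))=z,\qquad\text{where}\quad
\Psi(w)=-\frac1w+c\int\frac{t\,dH(t)}{1+tw}.
\end{equation}
The second is due to Silverstein and Choi~\cite[Theorem 1.1]{SC}. On $(0,\infty)$, the distribution $F_{c,H}$ has a continuous density $f_{c,H}$, and
\begin{equation}\label{dens}
\lim_{y\downarrow0}\Im\um(x+iy)=\pi cf_{c,H}(x),\qquad x>0.
\end{equation}
These are the only results on random matrices that we use without proof.

There is in general no formula for $f_{c,H}$. Jing, Pan, Shao and Zhou~\cite{JPSZ} proposed to estimate it by kernel smoothing of $F^{\bA_n}$, and their main theorem says that the estimator is uniformly consistent. They deduce it from an $O(n^{-2/5})$ bound for the expected Kolmogorov distance between $F^{\bA_n}$ and $F_{c_n,H_n}$. That bound requires a chain of a priori estimates near the real axis, a quantitative stability estimate for~\eqref{MPeq} and a Berry--Esseen-type inequality. A separate argument then compares $f_{c_n,H_n}$ with $f_{c,H}$.

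Later work has been quantitative as well. Bai, Hu and Zhou~\cite{BHZ} improved the convergence rate of $EF^{\bA_n}$, and Pan, Shao and Zhou~\cite{PSZ} obtained a central limit theorem for the estimator under further conditions. The local laws of Knowles and Yin~\cite{KY}, Fan, Ma, Paquette and Wang~\cite{FMPW} and Ma and Misiakiewicz~\cite{MM} reach much smaller scales. However, they assume moments of all orders, or a corresponding concentration property, and they apply to regular parts of the spectrum. The theorem of~\cite{JPSZ} has neither restriction.

The aim of this paper is to prove consistency directly. We use no convergence rate, stability estimate or truncation, and the distribution $F_{c_n,H_n}$ does not appear. The main observation is that equation~\eqref{MPeq} has to be verified for $E\um_n(z)$ only at points where $\Im E\um_n(z)$ equals a fixed positive number. At such points a second moment computation is enough.

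\section{Methodology and main results}

Let $\mu_1,\ldots,\mu_p$ be the eigenvalues of $\bA_n$. For a kernel $K$ and a bandwidth $h=h(n)>0$, the estimator of~\cite{JPSZ} is
\begin{equation}\label{est}
f_n(x)=\frac1{ph}\sum_{i=1}^pK\Bigl(\frac{x-\mu_i}{h}\Bigr).
\end{equation}
We take $K$ to be a Lebesgue integrable function on $\mathbb{R}$ such that
\begin{equation}\label{kernel}
K\text{ has bounded variation},\qquad\int K(u)\,du=1,\qquad\lim_{|u|\to\infty}|uK(u)|=0.
\end{equation}
The matrices are those of the Introduction, subject to
\begin{equation}\label{model}
EX_{11}^4<\infty,\qquad c_n\to c\in(0,\infty),\qquad\sup_n\|\bT_n\|<\infty,\qquad H_n\to H\text{ weakly},
\end{equation}
where $\|\cdot\|$ is the spectral norm.

\begin{theorem}\label{thm1}
Assume \eqref{kernel} and \eqref{model}, and let
\begin{equation}\label{band}
h\to0,\qquad nh^2/\log n\to\infty.
\end{equation}
Then, for every compact interval $[a,b]\subset(0,\infty)$,
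\[
\sup_{x\in[a,b]}|f_n(x)-f_{c,H}(x)|\longrightarrow0\qquad\text{with probability one}.
\]
\end{theorem}

\begin{remark}
This contains Theorem 1 of~\cite{JPSZ}. That theorem asserts convergence in probability when, in addition, $nh^{5/2}\to\infty$, $EX_{11}^{16}<\infty$, $c<1$, $\bT_n$ is positive definite and $[a,b]$ is the support of $F_{c,H}$. Bounded variation appears there as the condition $\int|K'(u)|\,du<\infty$. The sufficiency of four moments was conjectured in Remark 1 of~\cite{JPSZ}.
\end{remark}

For convergence in probability, the logarithm can be removed. The next result extends Theorem 2 of~\cite{JPSZ}, which treats $\bT_n=\bI$ under twelve moments.

\begin{theorem}\label{thm2}
Assume \eqref{kernel} and \eqref{model}, and let $h\to0$ and $nh^2\to\infty$. Then the convergence in Theorem~\ref{thm1} holds in probability.
\end{theorem}

Both theorems rest on the following statement about expectations. It replaces the convergence rate in Theorem 3 of~\cite{JPSZ}, which we neither use nor reprove.

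\begin{theorem}\label{thm3}
Assume \eqref{model}. If $x>0$ and the nonrandom points $z_n\in\Cp$ satisfy
\begin{equation}\label{adm}
z_n\to x,\qquad n(\Im z_n)^2\to\infty,
\end{equation}
then $\Im Em_n(z_n)\to\pi f_{c,H}(x)$.
\end{theorem}

The proof of Theorem~\ref{thm1} consists of Sections~\ref{sec:thm1} and~\ref{sec:thm3}. Section~\ref{sec:thm2} is needed only for Theorem~\ref{thm2}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Below, $M$ is a constant which does not depend on $n$ and may change from line to line. All statements about sequences apply equally when $n$ runs through a subsequence.

We first record three standard estimates. Let $\bx_j$ be the $j$th column of $\bX_n$. For $z\in\Cp$, put $v=\Im z$ and
\[
\bs_j=n^{-1/2}\bT_n^{1/2}\bx_j,\quad
\bR=(\bA_n-z\bI)^{-1},\quad
\bR_j=(\bA_n-\bs_j\bs_j^T-z\bI)^{-1},\quad
q_j=\bs_j^T\bR_j\bs_j.
\]
Thus $\bA_n=\sum_j\bs_j\bs_j^T$, and $\bR_j$ is independent of $\bx_j$. Let $\bD$ be a nonrandom complex $p\times p$ matrix. Expanding the square gives
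\begin{equation}\label{quad}
E|\bx_j^T\bD\bx_j-\tr\bD|^2
=(EX_{11}^4-1)\sum_i|D_{ii}|^2+\sum_{i<k}|D_{ik}+D_{ki}|^2\leq M\tr\bD\bD^*.
\end{equation}
Since $\bR_j-\bR=\bR_j\bs_j\bs_j^T\bR_j/(1+q_j)$ and $\Im q_j=v\|\bR_j\bs_j\|^2$, we have, as in~\cite{BS},
\begin{equation}\label{rank}
|\tr(\bR_j-\bR)\bD|=\frac{|\bs_j^T\bR_j\bD\bR_j\bs_j|}{|1+q_j|}\leq\frac{\|\bD\|}{v}.
\end{equation}
Finally, recall the bounded differences inequality \cite[Theorem 6.2]{BLM}: if a real function $Z$ of $n$ independent random vectors changes by at most $d$ when one vector is replaced, then $P(|Z-EZ|>t)\leq2\exp(-2t^2/(nd^2))$. By~\eqref{rank}, it applies to the real and imaginary parts of $Y=n^{-1}\tr\bR\bD$ with $d=2\|\bD\|/(nv)$. Hence
\begin{equation}\label{conc}
P(|Y-EY|>t)\leq4\exp\Bigl(-\frac{nv^2t^2}{4\|\bD\|^2}\Bigr),\qquad
E|Y-EY|^2\leq\frac{16\|\bD\|^2}{nv^2},
\end{equation}
where the second bound follows by integrating the first. This way of proving concentration can be found in El Karoui~\cite{EK} and Guntuboyina and Leeb~\cite{GL}.

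\subsection{Proof of Theorem \ref{thm1}}\label{sec:thm1}

For the Cauchy kernel, $f_n(x)$ is exactly $\pi^{-1}\Im m_n(x+ih)$. The following deterministic lemma passes from that kernel to any other.

\begin{lemma}\label{lem:kernel}
Assume \eqref{kernel}, and let $h\to0$ and $0<\eta_n=o(h)$. Fix a realization of the matrices for which
\begin{equation}\label{local}
\Im m_n(z_n)\to\pi f_{c,H}(x)\qquad\text{whenever }z_n\to x>0\text{ and }\Im z_n\geq\eta_n.
\end{equation}
Then $f_n\to f_{c,H}$ uniformly on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $f_{c,H}$ is continuous, it suffices to show that $f_n(x_n)\to f_{c,H}(x)$ whenever $x_n\to x>0$. Let $\nu_n$ put mass $1/(ph)$ at each point $(x_n-\mu_i)/h$, and let $P_v(u)=v/(\pi(u^2+v^2))$. Then
\[
f_n(x_n)=\int K\,d\nu_n,\qquad (P_v*\nu_n)(u)=\frac1\pi\Im m_n(x_n-hu+ihv).
\]
By~\eqref{local} and compactness, $P_v*\nu_n$ tends to the constant $f_{c,H}(x)$ locally uniformly for each fixed $v>0$. For the same reason, when $n$ is large,
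\begin{equation}\label{mass}
\nu_n([u,u+1])\leq2\pi(P_1*\nu_n)(u)\leq M\qquad\text{for }|u|\leq x/(2h).
\end{equation}

Let $g$ be continuous with compact support. As $v\downarrow0$, we have $g*P_v\to g$ uniformly, and $(g*P_v)(u)=O(v/u^2)$ outside a fixed interval. Thus $|g-g*P_v|\leq\varepsilon(v)P_1$ with $\varepsilon(v)\to0$, and
\[
\Bigl|\int g\,d\nu_n-\int g(u)(P_v*\nu_n)(u)\,du\Bigr|
\leq\varepsilon(v)(P_1*\nu_n)(0)\leq M\varepsilon(v).
\]
Letting $n\to\infty$ and then $v\downarrow0$ shows that $\nu_n$ tends vaguely to $f_{c,H}(x)$ times Lebesgue measure. The kernel is bounded and has at most countably many discontinuities, so for every positive integer $L$,
\begin{equation}\label{center}
\int_{[-L,L]}K\,d\nu_n\to f_{c,H}(x)\int_{-L}^LK(u)\,du.
\end{equation}

To treat the tails, put $\kappa_k=\sup_{[k,k+1]}|K|$. This is at most $\int_k^{k+1}|K|$ plus the variation of $K$ on $[k,k+1]$, so $\sum_{k\in\mathbb{Z}}\kappa_k<\infty$. By~\eqref{mass} and $\nu_n(\mathbb{R})=1/h$, for large $n$,
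\[
\int_{|u|>L}|K|\,d\nu_n\leq M\sum_{|k|\geq L}\kappa_k+\frac1h\sup_{|u|\geq x/(3h)}|K(u)|.
\]
The last term tends to zero because $uK(u)\to0$. Combine this with~\eqref{center} and let $L\to\infty$.
\end{proof}

To prove Theorem~\ref{thm1}, choose $\eta_n=o(h)$ with $n\eta_n^2/\log n\to\infty$, and set
\[
\mathcal{D}_n=\{z:|z|\leq n,\ \Im z\geq\eta_n\}.
\]
On this set, $m_n-Em_n$ is Lipschitz with constant $2/\eta_n^2=o(n)$, and there is an $n^{-1}$-net with $O(n^4)$ points. Apply the first bound in~\eqref{conc} with $\bD=\bI$ at each point of the net. Since $\sum_nn^4\exp(-n\eta_n^2t^2/4)<\infty$ for every $t>0$, the Borel--Cantelli lemma gives
\begin{equation}\label{unif}
\sup_{z\in\mathcal{D}_n}|m_n(z)-Em_n(z)|\to0
\end{equation}
with probability one. By Theorem~\ref{thm3}, every realization which satisfies~\eqref{unif} also satisfies~\eqref{local}. Lemma~\ref{lem:kernel} finishes the proof.\qed

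\subsection{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Only the proof of~\eqref{unif} has to be changed. We use an integrated variance bound, following the method of Shcherbina~\cite{Sh}.

\begin{lemma}\label{lem:sup}
Under \eqref{model}, there is a constant $M$ such that, for all $\eta>0$,
\[
E\sup_{\Im z\geq\eta}|m_n(z)-Em_n(z)|^2\leq\frac{M}{n^2\eta^4}.
\]
\end{lemma}

\begin{proof}
Put $\phi=m_n-Em_n$ and $g_j=n^{-1}\tr\bR_j\bT_n$, and let a prime denote the derivative in $z$. By~\eqref{quad} and $\|\bR_j\|\leq1/v$,
\[
E\bigl(|q_j-g_j|^2+v^2|q_j'-g_j'|^2\bigm|\bx_k,\,k\neq j\bigr)
\leq\frac{M}{n^2}\tr\bR_j\bT_n\bR_j^*=\frac{M\Im g_j}{nv}.
\]
Moreover, $\tr\bR_j-\tr\bR=q_j'/(1+q_j)$ has modulus at most $1/v$ by~\eqref{rank}, and
\[
\frac{q_j'}{1+q_j}-\frac{g_j'}{1+g_j}
=\frac1{1+g_j}\Bigl(q_j'-g_j'-\frac{q_j'}{1+q_j}(q_j-g_j)\Bigr).
\]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $E|Z-EZ|^2\leq\sum_jE|Z-Z_j|^2$ for square integrable functions $Z,Z_1,\ldots,Z_n$ of the columns such that $Z_j$ does not depend on $\bx_j$. Taking $Z=\tr\bR$ and $Z_j=\tr\bR_j-g_j'/(1+g_j)$, we obtain
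\[
E|\phi(z)|^2\leq\frac{M}{n^2v^3}E\frac{\Im g_1}{|1+g_1|^2}=\frac{M}{n^2v^3}E\Im\psi(z),
\qquad\psi=\frac{g_1}{1+g_1}.
\]
The function $\psi$ is analytic on $\Cp$ with $\Im\psi\geq0$, and $-z\psi(z)\to n^{-1}\tr\bT_n$ as $z\to\infty$. It is therefore the Stieltjes transform of a positive measure of mass $n^{-1}\tr\bT_n$, and $\int\Im\psi(u+iv)\,du=\pi n^{-1}\tr\bT_n\leq M$. The mean value inequality for $|\phi|^2$ on discs of radius $\eta/2$ now yields
\[
E\sup_{\Im z\geq\eta}|\phi(z)|^2
\leq\frac{4}{\pi\eta^2}\int_{\eta/2}^\infty\int_{-\infty}^\infty E|\phi(u+iv)|^2\,du\,dv
\leq\frac{M}{n^2\eta^4}.\qedhere
\]
\end{proof}

Choose $\eta_n=o(h)$ with $n\eta_n^2\to\infty$. By Lemma~\ref{lem:sup}, every subsequence has a further subsequence along which~\eqref{unif} holds with probability one. Along the latter, Theorem~\ref{thm3} and Lemma~\ref{lem:kernel} give $\sup_{[a,b]}|f_n-f_{c,H}|\to0$ with probability one. This proves Theorem~\ref{thm2}.\qed

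\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

\subsection{Summary of argument}

Fix $x>0$ and write $w_n(z)=E\um_n(z)$. Call a sequence in $\Cp$ \emph{admissible} if it satisfies~\eqref{adm}. We show that if $\Im w_n$ equals a constant $\theta>0$ along an admissible sequence, then $\theta$ is the imaginary part of a root of $\Psi(w)=x$. This allows only countably many values of $\theta$. On the other hand, if $\Im w_n$ had different limits along two admissible sequences, it would take every intermediate value on the segments joining them. So the limit may be computed along a sequence which approaches $x$ so slowly that the Mar\v{c}enko--Pastur theorem applies.

Continuity in $z$ is a standard tool in proofs of local laws, where it is combined with a stability estimate (see~\cite{BK}). It is also used in~\cite{JPSZ} to obtain an a priori bound. The idea of playing a continuum of limit points against the discreteness of the roots of an analytic equation comes from work on the boundary behavior of free convolutions; see Belinschi~\cite{Be} and Belinschi, Benaych-Georges and Guionnet~\cite{BBG}. We apply it to the sequence $w_n$ instead of a single function.

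Let $\Psi_n$ be defined as $\Psi$ in~\eqref{MPeq}, with $c_n$ and $H_n$ in place of $c$ and $H$. Put $\bG=(\bB_n-z\bI)^{-1}$. With $\bS=(\bs_1,\ldots,\bs_n)$, we have $\bA_n=\bS\bS^T$ and $\bB_n=\bS^T\bS$, whence $\bS^T\bR\bS=\bB_n\bG=\bI+z\bG$. Together with $\bR_j-\bR=\bR\bs_j\bs_j^T\bR_j$, this gives
\begin{equation}\label{loo}
\bs_j^T\bR=(1-\bs_j^T\bR\bs_j)\,\bs_j^T\bR_j=-zG_{jj}\,\bs_j^T\bR_j.
\end{equation}

\subsection{The equation on a level set of $\Im w_n$}

\begin{lemma}\label{lem:eq}
Let $\theta>0$. If $z_n$ is admissible and $\Im w_n(z_n)=\theta$ for all $n$, then $\Psi_n(w_n(z_n))\to x$.
\end{lemma}

\begin{proof}
Write $z=z_n$, $v=\Im z$ and $w=w_n(z)$, and let $M$ depend on $x$ and $\theta$. As in~\cite{S,BS,JPSZ}, we test the resolvent against the nonrandom matrix $\bQ=(\bI+w\bT_n)^{-1}$. For real $t$ we have $|1+tw|\geq|w|\,|\Im(1/w)|=\theta/|w|$, so
\begin{equation}\label{Q}
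\|\bQ\|\leq|w|/\theta.
\end{equation}
Set
\[
Y=n^{-1}\tr\bR\bQ\bT_n,\qquad\xi_j=\bs_j^T\bR_j\bQ\bs_j-Y.
\]
From $\bI+z\bR=\sum_j\bs_j\bs_j^T\bR$ and~\eqref{loo},
\[
\frac1n\tr\bQ+\frac zn\tr\bR\bQ=\frac1n\sum_{j=1}^n\bs_j^T\bR\bQ\bs_j
=-z\um_n(z)Y-\frac zn\sum_{j=1}^nG_{jj}\xi_j.
\]
Add $zwY$ to both sides. Since $\bQ+w\bQ\bT_n=\bI$, the left side becomes $n^{-1}\tr\bQ+zn^{-1}\tr\bR$. By~\eqref{rel}, its expectation is
\[
c_n\int\frac{dH_n(t)}{1+tw}+zw+1-c_n=w\bigl(z-\Psi_n(w)\bigr).
\]
Because $E\um_n(z)=w$, we arrive at the identity
\begin{equation}\label{ident}
w\bigl(z-\Psi_n(w)\bigr)=-zE\bigl[(\um_n(z)-w)(Y-EY)\bigr]-\frac zn\sum_{j=1}^nE[G_{jj}\xi_j].
\end{equation}

Note that $\um_n(z)-w=n^{-1}(\tr\bR-E\tr\bR)$. By the Cauchy--Schwarz inequality and the second bound in~\eqref{conc}, the first term on the right of~\eqref{ident} has modulus at most $M\|\bQ\|/(nv^2)$.

For the second term, we have
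\[
\frac1n\sum_{j=1}^nE|G_{jj}|^2\leq\frac1nE\tr\bG\bG^*=\frac{\Im w}{v}=\frac\theta v.
\]
Also $E\Im\tr\bR\leq Mn$ by~\eqref{rel}, so \eqref{rank} and $nv\to\infty$ give $E\tr\bR_j\bR_j^*=v^{-1}E\Im\tr\bR_j\leq Mn/v$. Center $\bs_j^T\bR_j\bQ\bs_j$ at $n^{-1}\tr\bR_j\bQ\bT_n$ and apply~\eqref{quad} conditionally on $\bR_j$. Then use~\eqref{rank} to replace this trace by $Y$. The result is
\[
E|\xi_j|^2\leq M\|\bQ\|^2\Bigl(\frac{E\tr\bR_j\bR_j^*}{n^2}+\frac1{n^2v^2}\Bigr)\leq\frac{M\|\bQ\|^2}{nv}.
\]
By the Cauchy--Schwarz inequality again, the second term has modulus at most $M\|\bQ\|/(\sqrt n\,v)$.

Dividing~\eqref{ident} by $w$ and using~\eqref{Q}, we conclude that
\[
|z-\Psi_n(w)|\leq M\Bigl(\frac1{nv^2}+\frac1{\sqrt n\,v}\Bigr)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:root}
Under the assumptions of Lemma~\ref{lem:eq}, the equation $\Psi(w)=x$ has a root with imaginary part $\theta$.
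\end{lemma}

\begin{proof}
Again write $w=w_n(z_n)$. We first show that $w$ stays bounded, by the argument used for exact solutions in~\cite{SC}. The Cauchy--Schwarz inequality and the definition of $\Psi_n$ give
\[
\Bigl|\Psi_n(w)+\frac1w\Bigr|^2\leq c_n^2\int\frac{t^2\,dH_n(t)}{|1+tw|^2}
=c_n\Bigl(\frac1{|w|^2}-\frac{\Im\Psi_n(w)}{\theta}\Bigr).
\]
If $|w|\to\infty$ along a subsequence, then by Lemma~\ref{lem:eq} the left side tends to $x^2>0$ and the right side to zero, which is impossible. Hence $w$ has a limit point $w_*$, and $\Im w_*=\theta$.

For $\zeta\in\Cp$, the function $t\mapsto t/(1+t\zeta)$ is continuous and bounded by $1/\Im\zeta$ on $[0,\infty)$. So the analytic functions $\Psi_n$ are locally uniformly bounded and converge to $\Psi$ pointwise, hence locally uniformly, on $\Cp$. Lemma~\ref{lem:eq} now gives $\Psi(w_*)=x$.
\end{proof}

\subsection{Convergence of the expected value}

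Let $z_n$ be admissible and put $\ell=\pi cf_{c,H}(x)$. In view of~\eqref{rel} and $\Im(1/z_n)\to0$, we must prove that $\Im w_n(z_n)\to\ell$. Suppose not, and pass to a subsequence along which $\Im w_n(z_n)\to\ell'\in[0,\infty]$ with $\ell'\neq\ell$.

The function $\Psi$ is analytic on $\Cp$, and it is not constant by~\eqref{MPeq}. Thus $\Psi(w)=x$ has at most countably many roots in $\Cp$. Choose a number $\theta$ strictly between $\ell$ and $\ell'$ which is not the imaginary part of any of them. Then $\theta>0$.

For each fixed $y>0$, bounded convergence gives $w_n(x+iy)\to\um(x+iy)$. Hence, by~\eqref{dens}, if $y_n\downarrow0$ slowly enough, then $x+iy_n$ is admissible and $\Im w_n(x+iy_n)\to\ell$. The function $w_n$ is continuous on $\Cp$. For large $n$, the intermediate value theorem therefore provides a point $\zeta_n$ on the segment from $z_n$ to $x+iy_n$ such that
\[
\Im w_n(\zeta_n)=\theta.
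\]
The sequence $\zeta_n$ is admissible, since $\zeta_n\to x$ and $\Im\zeta_n\geq\min(\Im z_n,y_n)$. By Lemma~\ref{lem:root}, $\theta$ is the imaginary part of a root of $\Psi(w)=x$. This contradicts the choice of $\theta$ and proves Theorem~\ref{thm3}.\qed

\end{document}
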